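\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{nota}{Notations}
\newtheorem{rems}{Remarks}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\bd{\mathbf d}

\begin{document}

\begin{center}
{\large\sc On the Jacobian, Dixmier and Poisson Conjectures\\ in low degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.8cm}

{\small {\bf Abstract:}
The Jacobian, Dixmier and Poisson Conjectures are now known to be false, and
the first one already fails for cubic maps. We prove that the other two hold
in degree three: over a field of characteristic different from $2$ and $3$,
every endomorphism of degree at most $3$ of a Weyl algebra or of a canonical
Poisson algebra, of any rank, is an automorphism. The restriction on the
characteristic is necessary. It follows that the degree by degree equivalence
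of the three conjectures stated by Adjamagbo and van den Essen is false, and we
replace it by one which is valid in every degree and every characteristic. In
characteristic zero we also prove that an endomorphism of rank $n$ is an
automorphism as soon as the images of the $n$ position variables have degree at
most $2$, whatever the degrees of the other images. The bound $2$ is optimal.
If one position variable is exempted from it, the Poisson statement becomes
equivalent to the plane Jacobian Conjecture.}

\vspace*{0.8cm}

\section{Introduction}

The Jacobian Conjecture predicted that a Keller map, that is, a polynomial
self-map of affine space whose jacobian is a non-zero constant, has a
polynomial inverse. The part played by the degree in this problem has long been
understood. Wang \cite{wang} proved the conjecture in degree $2$, in
characteristic different from $2$. Bass, Connell and Wright \cite{bcw} and
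Yagzhev \cite{yagzhev} reduced the general case to degree $3$.

The Dixmier Conjecture \cite{dixmier} predicted that every endomorphism of the
Weyl algebra $A_n$ in characteristic zero is an automorphism. The Poisson
Conjecture is the same assertion for the algebra $P_n$ of polynomials in $2n$
variables with its canonical bracket. In both cases the degree of an
endomorphism is the largest total degree of the image of a generator.

Tsuchimoto \cite{ts2} and Belov-Kanel and Kontsevich \cite{bk} proved that the
Jacobian Conjecture in dimension $2n$ implies the Dixmier Conjecture in rank
$n$. The United Conjectures Theorem of Adjamagbo and van den Essen
\cite[Th.~7]{ae} brings in the Poisson Conjecture, the characteristic $p$ and a
bound $d$ on the degree. In their notation, its first and strongest part is the
chain
$$
CJC(2n,p,d)\Rightarrow CPC(n,p,d)\Rightarrow CDC(n,p,d)\Rightarrow CJC(n,p,d).
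\leqno(*)
$$

In July 2026 Alp\"oge \cite{alpoge} announced a non-invertible Keller map in
dimension $3$. Counterexamples in rank $2$ followed. For the Poisson Conjecture
see Long \cite{long}. For the Dixmier Conjecture see Kuptsov and Khapilov
\cite{kk}, who credit the first example to Kiselev. The plane Jacobian
Conjecture remains open. As for the degree, Wang's theorem and $(*)$ give the
Dixmier and Poisson Conjectures in degree $2$; quadratic symplectic maps had
also been classified by Moser \cite{moser}. To our knowledge no larger degree
has been settled in all ranks. In degree $3$ the first and the last statement
of $(*)$ are false for large $n$. So $(*)$ yields no positive result there, and
even predicts cubic counterexamples to all three conjectures.

Our first aim is to show that the opposite is true. \emph{In every rank, and in
every characteristic other than $2$ and $3$, the Dixmier and Poisson
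Conjectures hold in degree at most $3$.} No Jacobian hypothesis and no
separability hypothesis is needed. Hence the last implication of $(*)$ is
false, and the reduction to degree $3$ has no analogue for Weyl or Poisson
algebras. What $(*)$ overlooks is the degree of the inverse of the jacobian
matrix. Once this degree is bounded by $d-1$ in the Jacobian statements, we
obtain a chain which is valid for all $n$, $p$ and $d$.

Our second aim is to bound the degree on only half of the generators. In
characteristic zero, let $r$ be the number of position variables
$x_1,\dots,x_n$ whose image has degree greater than $2$, nothing being assumed
about the momenta. \emph{For $r=0$ the Dixmier and Poisson Conjectures hold in
every rank. For $r\le1$ both follow, in every rank, from the plane Jacobian
Conjecture, to which the Poisson statement is equivalent.} For $r=2$ both fail
by the examples just cited, and for $r=0$ both fail if degree $2$ is replaced
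by degree $3$.

Section 2 contains an injectivity theorem for cubic Keller maps. Section 3
treats Poisson algebras, by means of the topology of quadratic submersions.
Sections 4 and 5 carry the results over to Weyl algebras by the method of
reduction modulo $p$ of \cite{ts2,bk,ae}. The main theorem is stated and proved
in Section 6. We do not determine the least degree of a counterexample in
characteristic zero; the Epilogue places it between $4$ and $12$.

\section{Cubic endomorphisms of polynomial algebras}

\begin{nota}\leavevmode
\begin{enumerate}
\item $K$ is a field, $\overline K$ an algebraic closure of it, and $p\ge0$ its
characteristic. Endomorphisms are unital and $K$-linear.
\item The degree of a vector or a matrix of polynomials is the largest total
degree of its entries.
\item For $F\in K[x_1,\dots,x_n]^n$ we put $JF=(\partial F_i/\partial x_j)$. We
call $F$ a Keller map if $\det JF\in K^*$. In that case $(JF)^{-1}$ is a matrix
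of polynomials.
\end{enumerate}
\end{nota}

Bijectivity of an endomorphism is not affected by an extension of the base
field. We shall use this freely, together with the following classical fact.

\begin{lem}\label{inj}
A Keller map which is injective on $\overline K^n$ is invertible.
\end{lem}

\begin{proof}
Over $\overline K$ the map $F$ is \'etale and injective, hence an open
immersion. Its image is affine, so the complement of the image is empty or a
hypersurface $\{h=0\}$. In the second case $h\circ F$ would be a non-constant
polynomial without zeros.
\end{proof}

\begin{thm}[on cubic Keller maps with quadratic inverse jacobian matrix]
\label{cubic}
Suppose $p\ne2,3$. If $F$ is a Keller map over $K$ with $\deg F\le3$ and
$\deg (JF)^{-1}\le2$, then $F$ is invertible.
\end{thm}

\begin{proof}
(1) We may assume $K=\overline K$. By Lemma \ref{inj} it is enough to derive a
contradiction from the existence of two distinct points with the same image.
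The hypotheses are preserved by affine changes of coordinates in the source and
in the target. As in the usual proof of Wang's theorem, we put the origin at
the midpoint of the two points. So we may assume
$$F(0)=0,\qquad JF(0)=I,\qquad F(u)=F(-u)\quad\text{for some }u\ne0.$$
Since $6$ is invertible in $K$, we can write
$$F(x)=x+\tfrac12\,x\cdot x+\tfrac13\,T(x,x,x),$$
where $(x,y)\mapsto x\cdot y$ is symmetric bilinear and $T$ is symmetric
trilinear, both with values in $K^n$. The equality $F(u)=F(-u)$ means that
$T(u,u,u)=-3u$. Multiplying $u$ by a square root of $-1/3$, we get a vector $v$
with
\begin{equation}\label{idem}
T(v,v,v)=v,\qquad v\ne0.
\end{equation}

(2) Define linear maps $L_x$ and $B_x$ by $L_xy=x\cdot y$ and $B_xy=T(x,x,y)$.
Then $JF(x)=I+L_x+B_x$. The inverse of this matrix has degree at most $2$, so
it equals its Taylor polynomial of order $2$:
$$JF(x)^{-1}=I-L_x+C_x,\qquad C_x=L_x^2-B_x.$$
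The terms of degree $4$ in $JF^{-1}JF=I$, and those of degree $3$ in
$JF\,JF^{-1}=I$, give for every $x$
\begin{equation}\label{ids}
C_xB_x=0,\qquad L_xC_x=B_xL_x.
\end{equation}

(3) Put $w=v\cdot v$. By \eqref{idem} we have $B_vv=v$, hence
$C_vv=C_vB_vv=0$. It follows that
$$v\cdot w=L_v^2v=B_vv+C_vv=v,\qquad T(v,v,w)=B_vL_vv=L_vC_vv=0.$$

(4) Put $z=w\cdot w$ and $\tau=T(v,w,w)$, and take $x=v+sw$ with $s$ an
indeterminate. By step (3),
\begin{align*}
L_xv&=w+sv, & L_xw&=v+sz,\\
B_xv&=v+s^2\tau, & B_xw&=2s\tau+s^2T(w,w,w).
\end{align*}
Therefore
$$C_xv=L_x(w+sv)-B_xv=s(z+w)+s^2(v-\tau).$$
The first identity \eqref{ids}, applied to $v$, reads $C_xv+s^2C_x\tau=0$. Its
coefficients of $s$ and $s^2$ give
\begin{equation}\label{coef}
z+w=0,\qquad v-\tau+C_v\tau=0.
\end{equation}

(5) In particular $C_xv$ is divisible by $s^2$. By the second identity
\eqref{ids}, so is
$$B_xL_xv=B_xw+sB_xv=s(2\tau+v)+s^2T(w,w,w)+s^3\tau.$$
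Hence $\tau=-v/2$, and $C_v\tau=0$ by step (3). The second equality
\eqref{coef} now becomes $\frac32v=0$, which contradicts \eqref{idem}.
\end{proof}

\section{Endomorphisms of canonical Poisson algebras}

\begin{nota}\leavevmode
\begin{enumerate}
\item $P_n(K)$ is $K[x_1,\dots,x_n,y_1,\dots,y_n]$ with the Poisson bracket
given by $\{y_i,x_j\}=\delta_{ij}$ and $\{x_i,x_j\}=\{y_i,y_j\}=0$. The
generators, in this order, are also written $Y_1,\dots,Y_{2n}$.
\item An endomorphism $\phi$ of $P_n(K)$ is required to satisfy
$\phi(\{f,g\})=\{\phi(f),\phi(g)\}$. We write $\Phi$ for the polynomial map
$(\phi(Y_1),\dots,\phi(Y_{2n}))$, and $\deg\phi=\deg\Phi$.
\end{enumerate}
\end{nota}

\begin{lem}\label{sympl}
For every endomorphism $\phi$ of $P_n(K)$, the map $\Phi$ is a Keller map and
$\deg(J\Phi)^{-1}\le\deg\phi-1$.
\end{lem}

\begin{proof}
Let $\Omega$ be the constant invertible matrix $(\{Y_i,Y_j\})$. Preservation of
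the bracket gives $J\Phi\,\Omega\,(J\Phi)^{t}=\Omega$. Hence $J\Phi$ has the
inverse $\Omega\,(J\Phi)^{t}\,\Omega^{-1}$.
\end{proof}

The next proof uses the classical Cayley trick, which replaces a system of
equations by their general linear combination.

\begin{lem}\label{acyclic}
Let $f:\CC^N\to\CC^k$ be a polynomial map of degree at most $2$ whose
differential is everywhere surjective. Then every fibre $X=f^{-1}(c)$ has the
integral homology of a point.
\end{lem}

\begin{proof}
We may assume $k\ge1$.

(1) Let $h(x)=x^tAx+b^tx+h(0)$, with $A$ symmetric, have no critical point.
Then $b$ is not in the image of $A$, so some $e\in\ker A$ satisfies $b^te=1$.
Thus $h(x+se)=h(x)+s$, and every level set of $h$ is isomorphic to $\CC^{N-1}$.

(2) Let $\pi:W\to W'$ be a surjective submersion of complex manifolds whose
fibres are all isomorphic to $\CC^m$. Then $W$ and $W'$ have isomorphic
integral homology groups. Indeed, the stalks of $R^j\pi_!\ZZ$ are the groups
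$H^j_c$ of the fibres. So this sheaf vanishes for $j\ne2m$, and the trace map
identifies it with $\ZZ$ for $j=2m$. Hence
$H_c^{j+2m}(W)\cong H_c^j(W')$, and Poincar\'e duality gives the claim.

(3) Consider the smooth hypersurface
$$W=\Big\{(x,\eta)\in\CC^N\times\CC^k:\ \sum_i\eta_i(f_i(x)-c_i)=1\Big\}.$$
The first projection is a submersion onto $\CC^N\setminus X$ with fibres
$\CC^{k-1}$. For $\eta\ne0$ the polynomial $\sum\eta_if_i$ has no critical
point. So the second projection is a submersion onto $\CC^k\setminus\{0\}$,
with fibres $\CC^{N-1}$ by step (1). By step (2), $\CC^N\setminus X$ has the
homology of the sphere $S^{2k-1}$.

(4) As $X$ is a closed complex submanifold of codimension $k$, the Thom
isomorphism gives
$$H_j(X)\cong H_{j+2k}(\CC^N,\CC^N\setminus X)
\cong\widetilde H_{j+2k-1}(\CC^N\setminus X).$$
This group is $\ZZ$ for $j=0$ and is zero for $j>0$.
\end{proof}

We also need the Fujita--Miyanishi--Sugie characterization of the affine plane,
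in the following form.

\begin{lem}\label{plane}
Let $S$ be a smooth complex affine surface with the integral homology of a
point. If every point of $S$ lies in the image of a non-constant morphism
$\CC\to S$, then $S\cong\CC^2$.
\end{lem}

\begin{proof}
The non-constant morphisms $\CC\to S$ form countably many irreducible algebraic
families. Since $\CC$ is uncountable, one of these families is dominant.
Restricting it to a suitable smooth curve $\Gamma$ of parameters, we obtain a
dominant morphism of surfaces $\Gamma\times\CC\to S$. The logarithmic Kodaira
dimensions therefore satisfy
$\bar\kappa(S)\le\bar\kappa(\Gamma\times\CC)=-\infty$.

A smooth affine surface with the integral homology of a point has a factorial
coordinate ring whose units are constant \cite{fujita2}. A smooth affine
surface with these two properties and with $\bar\kappa=-\infty$ is isomorphic
to $\CC^2$ \cite{fujita1,ms}.
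\end{proof}

\begin{thm}[on Poisson endomorphisms with quadratic positions]\label{half}
Suppose $p=0$, and let $\phi$ be an endomorphism of $P_n(K)$.
\begin{enumerate}
\item If $\phi(x_1),\dots,\phi(x_n)$ have degree at most $2$, then $\phi$ is an
automorphism.
\item If all but one of them have degree at most $2$, and if every Keller map
of $\CC^2$ is invertible, then $\phi$ is an automorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The coefficients of $\phi$ generate a field which embeds in $\CC$, so we may
assume $K=\CC$. Put $f_i=\phi(x_i)$ and $g_i=\phi(y_i)$. After renumbering,
$f_1,\dots,f_k$ have degree at most $2$, where $k=n$ in the first case and
$k=n-1$ in the second. By Lemmas \ref{inj} and \ref{sympl}, it is enough to
prove that $\Phi$ is injective.

(1) For $i\le k$ let $\xi_i=\{\,\cdot\,,f_i\}$. These derivations commute, and
$\xi_i(f_j)=0$, $\xi_i(g_j)=\delta_{ij}$ for all $j\le n$. They do not raise
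the degree. So each $\xi_i$ has a Jordan decomposition, whose semisimple part
is again a derivation. Since $\xi_i^2$ kills all $f_j$ and $g_j$, this
semisimple part kills them too. It is therefore zero, because $J\Phi$ is
invertible. Thus the $\xi_i$ are locally nilpotent.

(2) The $\xi_i$ generate an algebraic action $(t,a)\mapsto t*a$ of $\CC^k$ on
$\CC^{2n}$. This action adds $t_i$ to $g_i$ for $i\le k$, and leaves the other
components of $\Phi$ unchanged. Write $f=(f_1,\dots,f_k)$ and
$g=(g_1,\dots,g_k)$, and put, for $c\in\CC^k$,
$$X_c=f^{-1}(c),\qquad S_c=X_c\cap g^{-1}(0),\qquad\pi(a)=(-g(a))*a.$$
Then $(g,\pi):X_c\to\CC^k\times S_c$ is an isomorphism. The remaining $2(n-k)$
components of $\Phi$ define an \'etale map $\Phi_c:S_c\to\CC^{2(n-k)}$, which
is a base change of $\Phi$. If all the $\Phi_c$ are injective, then so is
$\Phi$.

(3) By Lemma \ref{acyclic}, $X_c$ has the integral homology of a point, and
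hence so has $S_c$. If $k=n$, then $S_c$ is finite, so it is a single point.
This proves the first assertion. From now on $k=n-1$, and $S_c$ is a smooth
affine surface.

(4) The polynomials of degree at most $1$, modulo constants, form a symplectic
vector space for the bracket. The $\xi_i$ act on it as commuting nilpotent
elements of the symplectic Lie algebra. They have a common stable Lagrangian
subspace: take a vector $\lambda\ne0$ killed by all of them, and apply
induction to $\lambda^\perp/\CC\lambda$. Choose linear canonical coordinates
$q_1,\dots,q_n,q'_1,\dots,q'_n$ such that the $q_j$ span this subspace. Then
each $\{q_j,f_i\}$ is a function of $q$ alone, which means that
$$f_i=\sum_{j=1}^n m_{ij}(q)\,q'_j+h_i(q)\qquad(i\le k).$$

(5) Fix $a\in S_c$, and let $\rho$ be the rank of the matrix $(m_{ij})$ at $a$.
Let $U$ be the space of vectors $u$ with $dq(u)=0$ and $df_a(u)=0$. By step
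(4), $\dim U=n-\rho$ and $a+U\subset X_c$.

The kernel $O$ of the differential of $\pi:X_c\to S_c$ at $a$ has the basis
$\xi_1(a),\dots,\xi_k(a)$. Its image under $dq$ has dimension $\rho$, so
$$\dim(O\cap\ker dq)=k-\rho<n-\rho.$$
Hence there is $u\in U\setminus O$, and $s\mapsto\pi(a+su)$ is a non-constant
morphism $\CC\to S_c$ passing through $a$.

(6) By Lemma \ref{plane}, $S_c\cong\CC^2$. So $\Phi_c$ is a Keller map of the
plane, and it is injective by hypothesis.
\end{proof}

\section{Endomorphisms of Weyl algebras}

\begin{nota}\leavevmode
\begin{enumerate}
\item $A_n(K)$ is the associative $K$-algebra with generators
$x_1,\dots,x_n$, $y_1,\dots,y_n$, also written $Y_1,\dots,Y_{2n}$, and
relations $[y_i,x_j]=\delta_{ij}$, $[x_i,x_j]=[y_i,y_j]=0$. It is called a
Dirac quantum algebra in \cite{ae}.
\item Degrees are total degrees with respect to the basis of ordered monomials
$Y^\alpha$, and $\deg\phi=\max_i\deg\phi(Y_i)$.
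\item Let $\bd=(d_1,\dots,d_{2n})$ be a vector of positive integers. An
endomorphism $\phi$ of $A_n(K)$ or of $P_n(K)$ has type $\bd$ if
$\deg\phi(Y_i)\le d_i$ for all $i$.
\end{enumerate}
\end{nota}

We quote the following known results.

\begin{thm}[Revoy, Tsuchimoto, Lauritzen--Thomsen]\label{known}
Let $K$ be perfect of characteristic $p>0$, and let $\phi$ be an endomorphism
of $A_n(K)$.
\begin{enumerate}
\item The center of $A_n(K)$ is the polynomial ring
$Z=K[Y_1^p,\dots,Y_{2n}^p]$, and the $Y^\alpha$ with $0\le\alpha_i<p$ form a
basis of $A_n(K)$ over $Z$ \cite{revoy}.
\item The $\phi(Y^\alpha)$ with $0\le\alpha_i<p$ also form a basis over $Z$.
In particular $\phi$ restricts to an endomorphism $\phi_0$ of $Z$
\cite[Cor.~2]{ts1}.
\item Identify $Z$ with $P_n(K)$ by means of the generators $Y_i^p$. If
$\deg\phi<p$, then $\phi_0$ preserves the Poisson bracket \cite{lt}. For
$\deg\phi<p/2$ this is \cite[Cor.~3.3]{ts2}.
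\end{enumerate}
\end{thm}

\begin{rems}\label{center}
We keep the hypotheses of Theorem \ref{known}.
\begin{enumerate}
\item For $z_\alpha\in Z$ we have
$\phi(\sum z_\alpha Y^\alpha)=\sum\phi_0(z_\alpha)\phi(Y^\alpha)$. So $\phi$ is
bijective if and only if $\phi_0$ is.
\item Since $\deg\phi(Y_i)^p=p\deg\phi(Y_i)$, the degree of $\phi_0(Y_i^p)$ in
the generators of $Z$ equals $\deg\phi(Y_i)$.
\item If $\phi$ is an automorphism, Gabber's bound \cite[Cor.~1.4]{bcw} for
$\phi_0$ therefore gives $\deg\phi^{-1}\le(\deg\phi)^{2n-1}$, as observed in
\cite[Th.~2]{ae}.
\item The third part of Theorem \ref{known} is stated in \cite[Th.~3]{ae}
without a hypothesis on the degree. Some hypothesis is needed; see \cite{lt}.
\end{enumerate}
\end{rems}

In the opposite direction we use the classical lifting of a Keller map, keeping
track of degrees.

\begin{lem}\label{lift}
Let $F$ be a non-invertible Keller map in $n$ variables over any field $K$.
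Then each of $A_n(K)$ and $P_n(K)$ has a non-surjective endomorphism $\phi$
with
$$\deg\phi(x_i)\le\deg F,\qquad\deg\phi(y_i)\le1+\deg(JF)^{-1}.$$
\end{lem}

\begin{proof}
Let $(N_{ij})=(JF)^{-1}$ and $\theta_i=\sum_jN_{ji}\,\partial/\partial x_j$.
Then $\theta_i(F_l)=\delta_{il}$. The derivations $[\theta_i,\theta_j]$ kill
every $F_l$, so they vanish. Hence, in both algebras, the formulas
$$\phi(x_i)=F_i,\qquad\phi(y_i)=\sum_jN_{ji}(x)\,y_j$$
define an endomorphism with the stated degrees.

Filter by the degree in $y$. In the associated graded ring $K[x,y]$, the
symbols of the $\phi(y_i)$ form a basis over $K[x]$ of the linear forms in $y$.
So the monomials $\phi(y)^\beta$ are left linearly independent over $K[x]$. If
$\phi$ were surjective, we could write $x_l=\sum c_\beta(F)\phi(y)^\beta$, and
independence would give $x_l=c_0(F)$ for each $l$. Then $F$ would be
invertible.
\end{proof}

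\section{From Poisson algebras to Weyl algebras through positive characteristic}

\begin{nota}[concerning the conjectures in bounded degree]\leavevmode
\begin{enumerate}
\item $PC(n,p,\bd)$ is the statement: ``over every field $K$ of characteristic
$p$, every endomorphism of $P_n(K)$ of type $\bd$ is an automorphism''.
\item $DC(n,p,\bd)$ is the same statement for $A_n(K)$.
\item When all the $d_i$ are equal to $d$, we write $PC(n,p,d)$ and
$DC(n,p,d)$.
\item $JC(n,p,d,e)$ is the statement: ``over every field of characteristic $p$,
every Keller map $F$ in $n$ variables with $\deg F\le d$ and
$\deg(JF)^{-1}\le e$ is invertible''.
\end{enumerate}
\end{nota}

\begin{rems}\leavevmode
\begin{enumerate}
\item $PC(n,p,d)$ and $DC(n,p,d)$ are the ``na\"ive'' conjectures of \cite{ae}.
They imply the ``classical'' ones $CPC(n,p,d)$ and $CDC(n,p,d)$ of $(*)$, which
assert invertibility only under further conditions, notably that the degree of
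the induced field extension is not a multiple of $p$.
\item $CJC(n,p,d)$ asserts that a Keller map in $n$ variables, of degree at
most $d$, is invertible whenever $[K(x):K(F)]$ is not a multiple of $p$. It
puts no bound on the degree of $(JF)^{-1}$.
\end{enumerate}
\end{rems}

The argument below is that of \cite{ts2,bk,ae}, with a separate bound for each
generator.

\begin{thm}[on the transfer with prescribed type]\label{transfer}
Let $d=\max_id_i$. If $p=0$ or $p>d$, then
$PC(n,p,\bd)\Rightarrow DC(n,p,\bd)$.
\end{thm}

\begin{proof}
Let $\phi$ be an endomorphism of $A_n(K)$ of type $\bd$.

(1) Suppose $p>d$. We may assume $K=\overline K$. By Theorem \ref{known} and
Remarks \ref{center}, $\phi_0$ is an endomorphism of $P_n(K)$ of type $\bd$. So
it is bijective, and hence so is $\phi$.

(2) Suppose $p=0$. The assertion ``for every endomorphism of $P_n$ of type
$\bd$, the map $\Phi$ is injective on points'' is a first order sentence in the
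language of fields, and it holds in $\CC$. By the Lefschetz principle it holds
in all algebraically closed fields of characteristic $\ell>\ell_0$, for some
$\ell_0\ge2d$. By Lemmas \ref{inj} and \ref{sympl} and step (1),
$DC(n,\ell,\bd)$ is true for these primes $\ell$.

(3) Let $R\subset K$ be the subring generated by $1/\ell_0!$ and the
coefficients of $\phi$, and put $D=d^{2n-1}$. Assume that some $Y_i$ is not a
$K$-linear combination of the $\phi(Y^\alpha)$ with $|\alpha|\le D$. Then there
is a linear form on the elements of degree at most $dD$ which kills these
$\phi(Y^\alpha)$ and takes a value $b\ne0$ at $Y_i$. We can choose it over the
fraction field of $R$ and then, clearing denominators, over $R$.

The quotient of $R[1/b]$ by a maximal ideal is a finite field of characteristic
$\ell>\ell_0$. By step (2), the reduction $\bar\phi$ of $\phi$ over this field
is an automorphism. By Remarks \ref{center} its inverse has degree at most $D$.
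So $Y_i$ is a linear combination of the $\bar\phi(Y^\alpha)$ with
$|\alpha|\le D$. Applying the linear form, we find that $b$ reduces to zero,
which is absurd.

Thus $\phi$ is surjective. It is injective because $A_n(K)$ is simple in
characteristic zero.
\end{proof}

\section{The Jacobian, Poisson and Dixmier Conjectures degree by degree}

\begin{nota}[concerning the conjectures with quadratic positions]
For $r\ge0$, we write $PC^{[r]}$ for the statement: ``for every $n$ and every
field $K$ of characteristic zero, an endomorphism $\phi$ of $P_n(K)$ is an
automorphism if at most $r$ of $\phi(x_1),\dots,\phi(x_n)$ have degree greater
than $2$''. We write $DC^{[r]}$ for the same statement about $A_n(K)$.
\end{nota}

The next lemma combines Alp\"oge's example \cite{alpoge} with the reduction of
\cite{bcw}. We recall the verification, through the known description of the
example by a root of a cubic, because we need it in positive characteristic as
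well.

\begin{lem}\label{alp}
Suppose $p\ne2$.
\begin{enumerate}
\item There is a Keller map $F$ in three variables with $\deg F\le7$ and
$\deg(JF)^{-1}\le11$ which induces a field extension of degree $3$.
\item There is an integer $n_0$, independent of $K$, such that for every
$n\ge n_0$ some Keller map in $n$ variables, of degree at most $3$, induces a
field extension of degree $3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take
\begin{align*}
F_1&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
F_2&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
F_3&=2x-3x^2y-x^3z.
\end{align*}
With $\sigma=1/x$ and $t=y+\sigma$ we have
$$F_1=t^2+t\sigma-F_3t^3,\qquad F_2=2\sigma+4t-3F_3t^2.$$
The jacobian of $F$ with respect to $(t,\sigma,F_3)$ is $2\sigma$, and that of
$(t,\sigma,F_3)$ with respect to $(x,y,z)$ is $-x$. So $\det JF=-2$. The rows
of $JF$ have degrees at most $6$, $5$ and $3$, so its cofactors have degree at
most $11$.

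The same formulas show that $K(x,y,z)=K(F)(t)$ and that $t$ is a root of
$F_3T^3-2T^2+F_2T-2F_1$. This cubic is irreducible over $K(F)$, since it has
degree one in $F_1$ with a constant leading coefficient.

(2) Suppose that a map has degree $m\ge4$ and that its component $F_i$ contains
a term $PQ$, with $P$ and $Q$ monomials of degrees $2$ and $m-2$. Adjoin
variables $u,u'$ and components $u+P$, $u'+Q$, and replace $F_i$ by
$F_i-(u+P)(u'+Q)$. This removes one term of degree $m$ and creates only terms
of lower degree. The new map is obtained from $F\times\mathrm{id}$ by composing
with triangular automorphisms on both sides. So it has the same jacobian and
induces a field extension of the same degree.

Applied over $\ZZ$ to the map of step (1), this process reaches degree at most
$3$ in some number $n_0$ of variables. For $n>n_0$ we take the product with an
identity map.
\end{proof}

\begin{thm}[the three conjectures degree by degree]\label{main}
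Let $n,d\ge1$, and let $p$ be zero or a prime.
\begin{enumerate}
\item We have the chain of implications
\begin{multline*}
JC(2n,p,d,d-1)\Rightarrow PC(n,p,d)\\
\Rightarrow DC(n,p,d)\Rightarrow JC(n,p,d,d-1).
\end{multline*}
\item For $d\le3$, these four statements are all true if $p=0$ or $p>d$, and
are all false otherwise. In particular, over a field $K$ of characteristic
different from $2$ and $3$, every endomorphism of $A_n(K)$ or of $P_n(K)$ of
degree at most $3$ is an automorphism.
\item For $p\ne2,3$ and $n\ge n_0$, the statements $CPC(n,p,3)$ and
$CDC(n,p,3)$ are true, while $CJC(n,p,3)$ is false. So the last implication of
$(*)$ does not hold.
\item $PC^{[0]}$ and $DC^{[0]}$ are true. Both become false if the bound $2$ in
their definition is replaced by $3$.
\item The Jacobian Conjecture for $\CC^2$ is equivalent to $PC^{[1]}$, and it
implies $DC^{[1]}$. For $r\ge2$, both $PC^{[r]}$ and $DC^{[r]}$ are false.
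\end{enumerate}
\end{thm}

\begin{proof}
(1) The first implication is Lemma \ref{sympl}, and the last one is Lemma
\ref{lift}. If $p=0$ or $p>d$, the middle one is Theorem \ref{transfer}.

If $0<p\le d$, the map $(x_1-x_1^p,x_2,\dots,x_m)$ is not invertible and has
jacobian matrix $I$, for every $m\ge1$. By Lemma \ref{lift} all four statements
are then false, so the chain holds in this case too.

(2) The negative assertion has just been proved. For the positive one it is
enough, by the chain, to prove $JC(2n,p,d,d-1)$. This is trivial for $d=1$. For
$d=2$ it is Wang's theorem, which follows from Lemma \ref{inj} and the identity
$F(a)-F(b)=JF(\frac{a+b}2)(a-b)$. For $d=3$ it is Theorem \ref{cubic}.

(3) The first two statements follow from part (2). The cubic map of Lemma
\ref{alp} is not invertible, and it induces an extension of degree $3$, which
is not a multiple of $p$. So it refutes $CJC(n,p,3)$.

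(4) Theorem \ref{transfer}, applied to each type in turn, shows that
$PC^{[r]}\Rightarrow DC^{[r]}$ for every $r$. The statement $PC^{[0]}$ is the
first part of Theorem \ref{half}. Lemma \ref{lift}, applied to the cubic map of
Lemma \ref{alp}, gives non-surjective endomorphisms for which all the
$\phi(x_i)$ have degree at most $3$.

(5) By the second part of Theorem \ref{half}, the plane Jacobian Conjecture
implies $PC^{[1]}$, and hence $DC^{[1]}$. Conversely, the case $n=1$ of
$PC^{[1]}$ covers all plane maps of jacobian $1$. Finally, for $r\ge2$ the case
$n=2$ involves no restriction on the degrees, so it is refuted by the examples
of \cite{long} and \cite{kk}.
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}
\item Part (3) concerns the bound on the degree in $(*)$. It does not
contradict the versions of \cite[Th.~7]{ae} in which the degree is unbounded.
\item For $d=3$, the improvement of \cite{lt} over \cite{ts2} is needed only
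when $p=5$. It is not needed for any of our results in characteristic zero.
\end{enumerate}
\end{rems}

\section{Epilogue on the least degree of a counterexample}

\begin{enumerate}
\item Every Keller map can be brought to degree at most $3$ by adjoining
variables and composing with automorphisms. By Theorem \ref{main}, when
$p\ne2,3$ this is possible for no non-invertible endomorphism of a Weyl algebra
or of a canonical Poisson algebra.

\item Let $\mu(p)$ be the least degree of a non-invertible endomorphism of a
Weyl algebra, of any rank, in characteristic $p$. By the first part of Theorem
\ref{main}, Poisson algebras give the same number. It is also the least $d$ for
which some non-invertible Keller map satisfies $\deg F\le d$ and
$\deg(JF)^{-1}\le d-1$. Theorem \ref{main}, Lemma \ref{alp} and the map
$x-x^p$ give
$$\mu(2)=2,\qquad\mu(3)=3,\qquad4\le\mu(0)\le12,$$
and $4\le\mu(p)\le\min(p,12)$ for $p\ge5$.

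\item We have not been able to decide the degrees $4,\dots,11$ in
characteristic zero. For a quartic map, two points with the same image still
lead to the relation \eqref{idem}. But $T$ is then no longer the leading term
of the map, and the identities \eqref{ids} are lost.
\end{enumerate}

\end{document}
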